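\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof.}\quad}{~\hfill$\Box$\par\medskip}

\newcommand{\K}{{\mathcal K}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Pol}{\mathrm{P}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SDH}{\mathrm{SDH}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\NDH}{\mathrm{DH}}
\newcommand{\Cl}{\mathrm{C}}
\newcommand{\Dl}{\mathrm{D}}
\newcommand{\El}{\mathrm{E}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\USig}{\mathrm{U}\Sigma}
\newcommand{\GSig}{\mathcal{U}\Sigma}
\newcommand{\sd}{\mathbin{\Delta}}

\title{Boolean Hierarchies and Unambiguous Computation:\\
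A Short Proof that Intersection Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hemaspaandra and Rothe proved that if a class contains $\emptyset$ and
$\Sigma^*$ and is closed under \emph{intersection}, then its Boolean
hierarchy and its symmetric difference hierarchy each exhaust its
Boolean closure. We obtain both equalities from one short argument:
number the regions of a Venn diagram in binary, and correct them in
that order.

The argument also lowers their bound on the cost of converting
symmetric differences into alternating sums, and we give an oracle
relative to which the new bound is within a factor of $4/3$ of optimal
for unambiguous polynomial time (UP). This confirms their conjecture
that the cost can be exponential. We also give short proofs of their
oracle separations and of their theorems on sparse Turing-complete and
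Turing-hard sets for UP.
\end{abstract}

\section{Introduction}

Boolean combinations of NP sets can be brought into several normal
forms, among them alternating sums, symmetric differences, nested
differences, and unions of differences~\cite{CGH,KSW}. The reasons go
back to Hausdorff~\cite{Hau} and depend on closure under both union and
intersection (see~\cite{CPP} for a modern account). Valiant's class
UP~\cite{Val} is known to have only the second of these properties.
Hemaspaandra and Rothe~\cite{HR95,HR97} showed that two of the normal
forms survive nonetheless. Their main theorem is that
\[
\SDH(\K)=\CH(\K)=\BC(\K)
\]
whenever $\K$ is closed under intersection and contains $\emptyset$ and
$\Sigma^*$. Here SDH, CH, and BC stand for the symmetric difference
hierarchy, the Boolean (alternating sums) hierarchy, and the Boolean
closure.

Their proof has three steps. It shows by the distributive law that
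$\SDH(\K)$ is closed under the Boolean operations. It then expands a
$k$-fold symmetric difference by inclusion-exclusion into layers, each
a union of intersections. Finally, since these unions need not belong
to $\K$, it breaks up the layers and reassembles the pieces into an
alternating sum. One can instead obtain layers by applying Hausdorff's
theorem to the class of finite unions of $\K$ sets, but this moves the
work into the proof of that theorem.

In Section~\ref{s:bh}, we replace all three steps by one observation:
if the regions of a Venn diagram are numbered in binary, then each
region is covered by an intersection of the given sets that avoids all
earlier regions. So the regions can be corrected one after another,
and it does not matter whether a correction is made by a symmetric
difference or by a union or a subtraction. The proof
(Theorem~\ref{t:main}) uses no lemma and no earlier result. It needs
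neither the distributive law nor inclusion-exclusion, and neither
normal form is derived from the other.

The ingredients have a history. The observation is the classical
triangularity of set inclusion, which underlies M\"obius inversion and
the computation of the polynomial of a Boolean function
over~GF(2)~\cite{Zhe}. An alternating sum, read backwards, is a
decision list in the sense of Rivest~\cite{Riv}. The lists that we
produce are the monotone term decision lists of Guijarro, Lav\'{\i}n,
and Raghavan~\cite{GLR}, which are known to represent all Boolean
functions.\footnote{For a related problem about assembling sets from
intersections, using only disjoint unions and differences of nested
sets, see~\cite{AMS}.} Our contribution is to show that the
triangularity alone proves both halves of the theorem at once. We know
of no earlier proof of the theorem along these lines.

Nothing after Theorem~\ref{t:main} is needed for its proof. In the rest
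of Section~\ref{s:bh} we show that the shorter proof also gives shorter
expressions: level $k$ of SDH lies in level
$\lfloor 2^{k+2}/3\rfloor-1$ of CH, where~\cite{HR97} has
$2^{k+1}-k-2$. We then construct one oracle that yields both the
separations of~\cite{HR97} and the exponential lower bound conjectured
there. Section~\ref{s:sparse} treats the remaining theorems of that
paper, which concern sparse sets. There we only shorten the proofs,
using the methods of Kadin~\cite{Kad} and of Karp and Lipton~\cite{KL}.

\section{Notations}

Sets are subsets of $\Sigma^*$, where $\Sigma=\{0,1\}$. We write
$A\sd B$ for $(A-B)\cup(B-A)$, $\|A\|$ for the size of $A$, and
$A^{\le n}$ for the set of strings in $A$ of length at most $n$. If
$\|A^{\le n}\|$ is polynomially bounded in $n$, then $A$ is
\emph{sparse}. The \emph{Boolean closure} $\BC(\K)$ of a class $\K$
consists of all Boolean combinations of finitely many sets from $\K$.

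An NPOM is a nondeterministic oracle Turing machine with a polynomial
clock that does not depend on the oracle. A computation is
\emph{unambiguous} if it has at most one accepting path. $\UP^X$
consists of the languages of those NPOMs that, with oracle $X$, are
unambiguous on every input, and $\UP=\UP^{\emptyset}$. Each class
$\UP^X$ contains $\emptyset$ and $\Sigma^*$ and is closed under
intersection (run one machine after the other).

\section{Boolean Hierarchies over Intersection-Closed Classes}
\label{s:bh}

\begin{definition}\cite{CGH,KSW,Hau}\quad
For a class $\K$ and $k\ge1$, each of the following classes consists of
the sets of the form shown, with $A_1,\ldots,A_k\in\K$.
\begin{enumerate}
\item \emph{Alternating sums}, $\Cl_k(\K)$:\quad
$(((A_1-A_2)\cup A_3)-A_4)\cup\cdots$, ending with $A_k$.
\item \emph{Nested differences}, $\Dl_k(\K)$:\quad
$A_1-(A_2-(\cdots-A_k))$.
\item \emph{Unions of differences}, $\El_k(\K)$:\quad
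$(A_1-A_2)\cup(A_3-A_4)\cup\cdots$, where $A_k$ stands alone if $k$ is
odd.
\item \emph{Symmetric differences}, $\SD_k(\K)$:\quad
$A_1\sd A_2\sd\cdots\sd A_k$.
\end{enumerate}
The unions over all $k$ are denoted by $\CH(\K)$, $\NDH(\K)$,
$\EH(\K)$, and $\SDH(\K)$, respectively.
\end{definition}

We begin with the main theorem
\cite[Theorems~3.4, 3.5, and~3.10]{HR97}.

\begin{theorem}\label{t:main}
If $\K$ contains $\emptyset$ and $\Sigma^*$ and is closed under
intersection, then
\[
\SDH(\K)=\CH(\K)=\BC(\K).
\]
\end{theorem}

\begin{pf}
Both hierarchies lie in $\BC(\K)$ by definition. Conversely, let $L$ be
a Boolean combination of $A_1,\ldots,A_k\in\K$. Define the \emph{rank}
of a string $x$ to be the $k$-bit number whose $i$th bit from the right
is $1$ exactly if $x\in A_i$. No Boolean combination of the $A_i$
separates two strings of equal rank. For $0\le j<2^k$, let $P_j\in\K$
be the intersection of those $A_i$ for which the $i$th bit of $j$ is
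$1$, with $P_0=\Sigma^*$. A string lies in $P_j$ exactly if its rank
has a $1$ wherever $j$ does. Hence
\begin{equation}\label{e:star}
\text{$P_j$ contains every string of rank $j$ and no string of smaller
rank.}\tag{$*$}
\end{equation}

Start with $M=\emptyset$ and go through $j=0,1,\ldots,2^k-1$. If $M$
and $L$ disagree on the strings of rank $j$, replace $M$ by
$M\sd P_j$. By~\eqref{e:star}, this corrects rank $j$ and leaves the
smaller ranks untouched. So we end with $M=L$, and $L\in\SDH(\K)$.

By~\eqref{e:star}, each correction can equally well be made by
$M\cup P_j$ if the strings of rank $j$ are in $L$, and by $M-P_j$ if
they are not. Inserting ``${}-\emptyset$'' or ``${}\cup\emptyset$''
where needed makes these moves alternate. So $L\in\CH(\K)$.
\end{pf}

For example, let $L=A\sd B\sd C$, and write intersections as products.
The sets $P_1,\ldots,P_7$ are $A$, $B$, $AB$, $C$, $AC$, $BC$, $ABC$,
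and we get, evaluating from left to right,
\[
L=A\cup B-AB\cup C-AC-BC\cup ABC.
\]
Two copies of $\emptyset$ make this an alternating sum of length nine.

The first part of the next corollary does this count in general. It
improves on \cite[Corollary~3.7]{HR97} for every $k\ge3$. The second
part is the bound of \cite[Remark~3.8]{HR97}, which will turn out to be
exact.

\begin{corollary}\label{c:levels}
Let $\K$ be as in Theorem~\ref{t:main}, and let $k\ge1$. Then
\begin{enumerate}
\item $\SD_k(\K)\subseteq\Cl_{\lfloor 2^{k+2}/3\rfloor-1}(\K)$, and
\item $\Cl_k(\K)\subseteq\SD_{\lfloor 2^{k+1}/3\rfloor}(\K)$.
\end{enumerate}
\end{corollary}

\begin{pf}
1. By~\eqref{e:star}, we obtain $A_1\sd\cdots\sd A_k$ by starting with
$P_1$ and, for $j=2,\ldots,2^k-1$, adding $P_j$ if $j$ has an odd
number of ones and subtracting it otherwise. A copy of $\emptyset$ is
needed before $P_j$ only if the digit sums of $j-1$ and $j$ have the
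same parity, that is, if $j$ ends in an odd number of zeros. There are
$2^{k-2}+2^{k-4}+\cdots=\lfloor 2^k/3\rfloor$ such $j$. The total
length is $2^k-1+\lfloor 2^k/3\rfloor$, as claimed.

2. Let $M=B_1\sd\cdots\sd B_t$, with $B_1,\ldots,B_t,P\in\K$. Then
$M-P=M\sd(B_1\cap P)\sd\cdots\sd(B_t\cap P)$ uses $2t$ sets, and
$M\cup P=(M-P)\sd P$ uses $2t+1$. Applying these rules alternately
gives the lengths $1,2,5,10,\ldots,\lfloor 2^{k+1}/3\rfloor$.
\end{pf}

We turn to the other two hierarchies. The following fact is
\cite[Theorem~3.9]{HR97}.

\begin{fact}\label{f:nested}
For $\K$ as in Theorem~\ref{t:main} and $k\ge1$,
$\Dl_k(\K)\subseteq\Cl_k(\K)\cap\El_k(\K)$.
\end{fact}

\begin{pf}
Let $B_i=A_1\cap\cdots\cap A_i$. A string is in
$A_1-(A_2-(\cdots-A_k))$ exactly if it lies in an odd number of the
sets $B_1\supseteq\cdots\supseteq B_k$. The same condition describes
both the alternating sum and the union of differences of
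$B_1,\ldots,B_k$.
\end{pf}

So far we have formed new $\K$ sets only by intersecting old ones. We
now show that in some relativized world nothing more can be done
for~UP. Identify each $S\subseteq[k]=\{1,\ldots,k\}$ with its
characteristic vector. A \emph{term} is either the constant $0$ or a
conjunction of unnegated variables, the empty conjunction being~$1$.
Boolean functions are applied to sets string by string.\footnote{Reducing
oracle separations to finite combinatorics is a familiar method; see,
e.g.,~\cite{BCS}. The idea of forcing ambiguity through accepting paths
that avoid each other's strings is taken from~\cite{CHV,HR97}. A union
bound replaces the graph lemma used there.}

\begin{theorem}\label{t:oracle}
There are a recursive oracle $X$ and sets $U_1,U_2,\ldots\in\UP^X$ with
the following property. If $f$ and $g$ are Boolean functions and
$f(U_1,\ldots,U_k)=g(V_1,\ldots,V_m)$ for some
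$V_1,\ldots,V_m\in\UP^X$, then $f=g(t_1,\ldots,t_m)$ for some terms
$t_1,\ldots,t_m$ in the variables of $f$.
\end{theorem}

\begin{pf}
For $1\le i\le n$, let $Q_{n,i}=\{1^i0^{n-i}w\mid w\in\Sigma^n\}$, and
let $U_i=\{0^n\mid n\ge i\text{ and }X\cap Q_{n,i}\ne\emptyset\}$. We
will put at most one string of each $Q_{n,i}$ into $X$, so
$U_i\in\UP^X$.

Start with $X=\emptyset$. We devote one stage to each tuple
$(f,g,N_1,\ldots,N_m)$ in which the $N_j$ are NPOMs, $g$ is $m$-ary,
and $f$ is \emph{not} of the form $g(t_1,\ldots,t_m)$. Let $k$ be the
arity of $f$, and let the polynomial $p$ bound the clocks of the $N_j$.
Choose $n\ge k$ such that $2^n>mk2^kp(n)$ and such that $n$ exceeds the
values that $n$ and $p(n)$ had in all earlier stages. Adding strings of
length $2n$ then does not disturb those stages.

Pick $x_i\in Q_{n,i}$, for $i\in[k]$, uniformly and independently. For
$S\subseteq[k]$, let $X_S=X\cup\{x_i\mid i\in S\}$, and let $\pi_{j,S}$
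be the first accepting path of $N_j^{X_S}(0^n)$, if there is one. For
$i\notin S$ this path does not depend on $x_i$, so it queries $x_i$
with probability at most $p(n)/2^n$. By the choice of $n$, we can fix
$x_1,\ldots,x_k$ so that no $\pi_{j,S}$ queries an $x_i$ with
$i\notin S$. Every $\pi_{j,S}$ is then also an accepting path with
oracle $X_{[k]}$.

\begin{description}
\item[Case 1:] Some $N_j$ has two accepting paths on $0^n$ with oracle
$X_{[k]}$. Set $X:=X_{[k]}$.

\item[Case 2:] Otherwise, for each $j$, all the paths $\pi_{j,S}$ that
exist are one path $\pi_j$. So $N_j^{X_S}(0^n)$ accepts exactly if
$\pi_j$ exists and $S$ contains every $i$ for which $\pi_j$ queries
$x_i$. As a function of $S$, this condition is a term $t_j$. Choose $S$
with $f(S)\ne g(t_1(S),\ldots,t_m(S))$, and set $X:=X_S$.
\end{description}

Thus either some $N_j^X$ is ambiguous, or $f(U_1,\ldots,U_k)$ and
$g(L(N_1^X),\ldots,L(N_m^X))$ differ on $0^n$. All choices can be made
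by finite search, and the lengths of the added strings increase from
stage to stage, so $X$ is recursive.
\end{pf}

Part~1 below is \cite[Theorem~3.13]{HR97}. Parts~2 and~3 prove the
conjecture of \cite[Remark~3.8]{HR97} for both directions of
conversion. They show that the first bound of
Corollary~\ref{c:levels} is within a factor of $4/3$ of optimal, and
that the second is optimal.

\begin{corollary}
For the oracle $X$ of Theorem~\ref{t:oracle} and every $k\ge2$,
\begin{enumerate}
\item neither $\Cl_4(\UP^X)$ nor $\SD_3(\UP^X)$ is contained in
$\EH(\UP^X)$, nor therefore in $\NDH(\UP^X)$,
\item $\SD_k(\UP^X)\not\subseteq\Cl_{2^k-2}(\UP^X)$, and
\item $\Cl_k(\UP^X)\not\subseteq
\SD_{\lfloor 2^{k+1}/3\rfloor-1}(\UP^X)$.
\end{enumerate}
\end{corollary}

\begin{pf}
1. The sets $((\Sigma^*-U_1)\cup\emptyset)-U_2$ and
$\Sigma^*\sd U_1\sd U_2$ each have the form $f(U_1,U_2)$ with $f(00)=1$
and $f(01)=f(10)=0$. If such a set were in $\EH(\UP^X)$, then $f$ would
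be a disjunction of functions $t\wedge\neg t'$, with $t$ and $t'$
terms. One of these is true at $00$, so it has $t=1$ and $t'\ne1$. But
every term other than $1$ is false at $01$ or at $10$, which makes $f$
true there, a contradiction. For $\NDH(\UP^X)$, use
Fact~\ref{f:nested}.

2. If $U_1\sd\cdots\sd U_k\in\Cl_m(\UP^X)$, then parity on $k$
variables is an alternating sum of $m$ terms. The value of the sum at
$S$ is determined by the last term true at $S$, and is $0$ if there is
none. Let $S\ne\emptyset$. Some term is true at $S$, as otherwise the
sum would vanish on all subsets of $S$. Let the last one be the
conjunction over $T\subseteq S$. It is also the last true term at every
set between $T$ and $S$. So parity is constant on these sets, and
$T=S$. Hence all $2^k-1$ nonempty conjunctions occur, and $m\ge2^k-1$.

3. Let $f$ be the alternating sum of $k$ distinct variables. The proof
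of Corollary~\ref{c:levels} writes $f$ as a sum over GF(2) of
$\lfloor 2^{k+1}/3\rfloor$ monomials. These are distinct, since each
step brings in a new variable. The multilinear polynomial of a Boolean
function over GF(2) is unique, so $f$ is not a sum of fewer terms. Now
apply Theorem~\ref{t:oracle} to $f(U_1,\ldots,U_k)$.
\end{pf}

\section{Sparse Sets That Are Turing-complete or Turing-hard for UP}
\label{s:sparse}

This section is independent of the previous one. A \emph{tower} of
height $h$ is a sequence of NPOMs $N_1,\ldots,N_h$ in which the queries
of each machine are answered by the next. Its language is that of
$N_1$. The top machine $N_h$ has no oracle unless one is specified.

\begin{definition}\cite{LR,NR,Sch}\quad
\begin{enumerate}
\item $\Sigma_h^p$ consists of the languages of towers of height $h$.
For $\USig_h^p$, each machine must be unambiguous on all inputs. For
$\GSig_h^p$, each machine need be unambiguous only on the inputs that
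actually reach it in runs of the base machine. At height $0$, all three
classes are $\Pol$.
\item As in~\cite{HR97}, a calligraphic $\mathcal U$ has this same
\emph{guarded} meaning in oracle position. Thus $\Pol^{\mathcal{UP}}$
allows an NP oracle whose machine is unambiguous on every query that is
asked.
\item $\mathrm{Low}_2=\{A\in\NP\mid\Sigma_2^{p,A}\subseteq\Sigma_2^p\}$.
\end{enumerate}
\end{definition}

Both proofs below pass advice up a tower, as is done in~\cite{HR97}.
Suppose that the top machine has an oracle $A$, and that a string
$\alpha$ lets us answer, in polynomial time, all queries to $A$ that
can arise on input $x$. To \emph{run the tower with advice $\alpha$},
let every machine append $\alpha$ to its queries, and let the top
machine use $\alpha$ in place of $A$. Each computation executed in this
run copies one of the original tower path for path, and so has the same
number of accepting paths.

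The first theorem is \cite[Theorem~4.3]{HR97}. We keep the census step
of the original proof. Its bit-by-bit reconstruction of the sparse set
is unnecessary: as in~\cite{Kad}, once the census is known, the whole
table can be guessed.

\begin{theorem}
If UP has a sparse Turing-complete set, then
$\UP^{\UP}\subseteq\Pol^{\mathcal{UP}}$, and
$\USig_k^p\subseteq\GSig_{k-1}^p$ for all $k\ge3$.
\end{theorem}

\begin{pf}
Let $S\in\UP$ be the sparse set, and let $L\in\USig_k^p$ with $k\ge2$.
Since $\UP\subseteq\Pol^S$, the set $L$ is accepted by a tower of $k-1$
unambiguous machines with oracle $S$ at the top. There are polynomials
$p$ and $q$ such that, on input $x$, the table $T=S^{\le p(|x|)}$
serves as advice and has size $c\le q(|x|)$.

Let the procedure $G(x,i)$ guess $i$ strings of length at most $p(|x|)$
in strictly increasing order, and verify each with the unambiguous
machine for $S$. It has exactly $\binom{c}{i}$ successful paths. Ask
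whether $G(x,i)$ can succeed for $i=q(|x|),q(|x|)-1,\ldots$, stopping
at the first yes. This finds $c$, and every query is unambiguous since
$i\ge c$. The one successful path of $G(x,c)$ produces $T$.

It remains to run $G(x,c)$ and then the tower with advice $T$. If
$k=2$, this is one more unambiguous query for a deterministic base
machine. If $k\ge3$, the base machine of the tower asks the census
queries, suitably tagged, of the second machine, and then runs $G(x,c)$
itself.
\end{pf}

The second theorem is \cite[Theorem~4.7]{HR97}. The original proof uses
left sets and a fixed-point lemma for self-reducible sets~\cite{BBS}.
We use instead the well-known form of the Karp--Lipton
argument~\cite{KL} in which the advice produces witnesses.

\begin{theorem}
If UP has a sparse Turing-hard set, then $\UP\subseteq\mathrm{Low}_2$,
and for all $k\ge3$ and $0\le j\le k-3$,
\[
\USig_k^p\ \subseteq\
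\USig_j^{p,\,\Sigma_2^{p,\,\GSig_{k-j-3}^p}}
\ \cap\ \Pol^{\GSig_{k-1}^p\oplus\Sigma_2^p},
\]
where $\oplus$ denotes the join (marked union) of two oracles.
\end{theorem}

\begin{pf}
Let $A\in\UP$. Each $y\in A$ has a unique witness, whose length we may
take to be a fixed polynomial in $|y|$. The set of pairs
$\langle y,i\rangle$ such that $y$ has a witness with $i$th bit $1$ is
in UP, and so reduces to the sparse set. Using initial segments of that
set as advice, we get a polynomial-time function $F$ and a polynomial
$r$ such that, for each $m$, some $\alpha\in\Sigma^{r(m)}$ is
\emph{good}:
\[
(\forall y:|y|\le m)\,(\forall w)\,
[\,w\text{ is a witness for }y\ \Longrightarrow\ F(y,\alpha)=w\,].
\]
This is a coNP property of $\langle 1^m,\alpha\rangle$. If $\alpha$ is
good and $|y|\le m$, then $y\in A$ exactly if $F(y,\alpha)$ is a
witness for $y$. Below, $m$ is a polynomial bound on the length of the
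queries to $A$.

Consider any tower of height at least two with oracle $A$ at the top.
Let its base machine guess $\alpha$, ask the second machine whether
$\alpha$ fails to be good, reject if so, and otherwise run the tower
with advice $\alpha$. This removes the oracle and changes neither the
language nor the height. Machines above the second receive only good
advice. For height two, we get $A\in\mathrm{Low}_2$.

Now let $L\in\USig_k^p$ via $N_1,\ldots,N_k$, and let $A=L(N_k)$. Apply
the construction to the tower $N_{j+1},\ldots,N_{k-1}$. The first $j$
machines keep their oracles and so stay unambiguous, and the last
$k-j-3$ execute only unambiguous computations. This puts $L$ in the
first class. For the second, a deterministic machine finds a good
$\alpha$ by prefix search with a $\Sigma_2^p$ oracle. It then asks one
guarded query, which runs $N_1,\ldots,N_{k-1}$ with advice $\alpha$.
\end{pf}

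\end{document}
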